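\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Tracy--Widom fluctuations\\ for a 2D random Schr{\"o}dinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotowski and Vir{\'a}g proved Tracy--Widom fluctuations for the logarithm of the smallest positive eigenvalue of a random Schr{\"o}dinger operator on the hexagonal lattice, by comparison with the log-Gamma polymer. We reduce this comparison to summing a geometric series, which also improves its error from $o(n^{1/3})$ to order one. The same computation applies to the $k$ smallest positive eigenvalues, where an explicit formula replaces the original inductive surgery on paths. Using the stationary polymer, we also extend the order one bound for the smallest eigenvalue to the whole subcritical range. This gives a short proof of a limit theorem of Barraquand, Corwin and Dimitrov.
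\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we give a short proof of the main theorem of Kotowski and Vir{\'a}g \cite{KV}, which links the spectrum of a random operator on the hexagonal lattice to the log-Gamma polymer of Sepp{\"a}l{\"a}inen \cite{Sep}. The free energy of this polymer has Tracy--Widom fluctuations \cite{BCR}, \cite{KQ}. The task is to transfer them to the smallest positive eigenvalue of the operator.

We describe the lattice in coordinates. Let $Q=\{1,\dots,n\}^2$, $e_1=(1,0)$ and $e_2=(0,1)$. The graph $G_n$ has two vertices $u^\bullet,u^\circ$ for each site $u\in Q$. They are joined by an edge of weight $\xi_u$, where the $\xi_u$ are independent Gamma variables with shape $\gamma>0$ and scale $1$. In addition, $u^\circ$ is joined to $(u+e_i)^\bullet$ by an edge of weight $1$ whenever $u+e_i\in Q$. The result is a rhombus in the hexagonal lattice, and its weighted adjacency operator $H_n$ is the \emph{mixed model} of \cite{KV}.

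Let $\lambda_{n,1}\leq\lambda_{n,2}\leq\dots$ be the positive eigenvalues of $H_n$, and write $\lambda_n=\lambda_{n,1}$. Let $\Psi=\Gamma'/\Gamma$ be the digamma function and $\gamma^\ast=1.4616\dots$ its positive zero.

\begin{theorem}[{\cite[Theorem 1.1]{KV}}]\label{th:main}
Let $0<\gamma<\gamma^\ast$, and put $\bar f_\gamma=-2\Psi(\gamma/2)$ and $\bar g_\gamma=-2\Psi''(\gamma/2)$. Then for every real $r$:
\[
\lim_{n\to\infty}\Pp\left(\frac{-\log\lambda_n-\bar f_\gamma n}{n^{1/3}}\leq r\right)=F_{\mathrm{GUE}}\left(\left(\frac{\bar g_\gamma}{2}\right)^{-1/3}r\right),
\]
where $F_{\mathrm{GUE}}$ is the distribution function of the GUE Tracy--Widom law.
\end{theorem}

As in \cite{KV}, the limit law of the polymer itself is quoted from \cite{KQ}. Nothing else is quoted in the proof of Theorem \ref{th:main}. Our subject is the comparison between eigenvalues and partition functions, which we prove in the following form.

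\begin{theorem}\label{th:topk}
Let $0<\gamma<\gamma^\ast$ and $k\geq1$. For $n\geq k$, let $Z^{(k)}_n$ be the partition function of $k$ non-intersecting paths (Definition \ref{def:family}) and put:
\[
R_{n,k}:=\frac{1}{\lambda_{n,1}\cdots\lambda_{n,k}\,Z^{(k)}_n}.
\]
Then $R_{n,k}\geq1$, and $\sup_n\E R_{n,k}^s<\infty$ for some $s>0$ depending only on $\gamma$.
\end{theorem}

This strengthens \cite[Theorem 1.4]{KV}, which says that $n^{-1/3}\log R_{n,k}\to0$ in probability.

Two ideas below come from \cite{KV}: the entries of the inverse operator are partition functions, and a path can be prolonged to the corners of the square. Kotowski and Vir{\'a}g note that their long combinatorial lemma is immediate for $k=1$, and the resulting special case of their argument is the simplest earlier proof of Theorem \ref{th:main} that we know. It controls the maximum of the partition functions over all endpoints. To do so, it moves the weights from vertices to edges, uses a large deviation estimate for the connecting paths and a tail estimate for single weights, and takes union bounds. We need none of these steps. We sum over the endpoints and take one fractional moment, and the sum becomes a geometric series. Fractional moments are a standard tool for both random operators \cite{AM} and polymers \cite{CV}. For general $k$, we also replace the combinatorial appendix of \cite{KV} by the formula \eqref{eq:push}.

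Barraquand, Corwin and Dimitrov \cite{BCD} later extended Theorem \ref{th:main} to $\gamma<2\gamma^\ast$ and showed that a phase transition occurs at $2\gamma^\ast$. Their proof uses moderate deviation estimates obtained from Fredholm determinants, and a tightness theorem obtained from a Gibbsian line ensemble. Our computation reaches this range without either, once it is combined with the stationary polymer of \cite{Sep}.

\begin{theorem}\label{th:subcritical}
For every $0<\gamma<2\gamma^\ast$ the sequence $\log R_{n,1}$ is tight. Consequently, the limit in Theorem \ref{th:main} holds for all such $\gamma$.
\end{theorem}

We are not aware of earlier order one bounds as in Theorems \ref{th:topk} and \ref{th:subcritical}.

The paper is arranged as follows. Section \ref{sec:eigen} contains the deterministic inequalities and Section \ref{sec:prob} the probabilistic estimates. The whole proof of Theorem \ref{th:main} consists of Lemma \ref{lm:inverse}, Proposition \ref{prop:sandwich} and Section \ref{sec:smallest}. Theorem \ref{th:topk} is proved in Section \ref{sec:higher}, using a covering lemma from Section \ref{sec:comb}. Theorem \ref{th:subcritical} is proved in Section \ref{sec:subcritical}.

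\section{Eigenvalues and partition functions}\label{sec:eigen}

In this section the $\xi_u$ may be any positive numbers. A \emph{path} is a nonempty sequence of sites with steps $e_1$ or $e_2$. For $W\subseteq Q$ let $\xi(W)=\prod_{u\in W}\xi_u$. The partition functions of the polymer are:
\[
Z_{u,v}:=\sum_{\pi:u\to v}\frac{1}{\xi(\pi)},
\]
where $\pi$ runs over the paths in $Q$ from $u$ to $v$. In particular, $Z_{u,v}=0$ unless $u,v\in Q$ and $u\leq v$ coordinatewise. Denote the corners by $o=(1,1)$ and $o'=(n,n)$, and put $Z_n:=Z_{o,o'}$. With $\abs{\cdot}$ the $\ell^1$ norm, let:
\[
d(u,v):=\abs{u-o}+\abs{o'-v}.
\]

\begin{lemma}\label{lm:inverse}
The singular values of the matrix $Z=(Z_{u,v})_{u,v\in Q}$ are the numbers $1/\lambda_{n,i}$. In particular, $\|Z\|=1/\lambda_n$.
\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix with entries $\xi_u$. Let $N_{u,v}=1$ if $v-u\in\{e_1,e_2\}$ and $N_{u,v}=0$ otherwise. Listing the vertices $u^\circ$ first, we have:
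\[
H_n=\begin{pmatrix}0&D+N\\(D+N)^T&0\end{pmatrix},
\]
so the eigenvalues of $H_n$ are plus and minus the singular values of $D+N$. Conjugation by the diagonal matrix of signs $(-1)^{\abs{u}}$ turns $D+N$ into $D-N$. Finally, $ND^{-1}$ is nilpotent, so $(D-N)^{-1}=\sum_{j\geq0}D^{-1}(ND^{-1})^j=Z$.
\end{proof}

\begin{proposition}\label{prop:sandwich}
For $u\leq v$ in $Q$ there are sets $W_{u,v}$ of exactly $d(u,v)$ sites, not depending on the weights, such that:
\[
1\leq\frac{1}{\lambda_nZ_n}\leq\sum_{u\leq v}\xi(W_{u,v}).
\]
\end{proposition}

\begin{proof}
The norm of a nonnegative matrix lies between any one entry and the sum of all entries, so $Z_n\leq1/\lambda_n\leq\sum_{u\leq v}Z_{u,v}$. Fix a path from $o$ to $u$ and a path from $v$ to $o'$, and let $W_{u,v}$ be the set of their sites other than $u$ and $v$. The paths from $o$ to $o'$ that begin with the first and end with the second contribute exactly $Z_{u,v}/\xi(W_{u,v})$ to $Z_n$. Hence $Z_{u,v}\leq\xi(W_{u,v})Z_n$.
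\end{proof}

The rest of this section is needed only for the higher eigenvalues.

\begin{definition}\label{def:family}
Fix $k\leq n$. A \emph{family} $\pi$ is a set of $k$ vertex-disjoint paths in $Q$. We write $V(\pi)$ for the set of its sites and put $\wt(\pi)=1/\xi(V(\pi))$. A family is \emph{anchored} if its paths join $(1,i)$ to $(n,n-k+i)$ for $i=1,\dots,k$. The sum of $\wt(\pi)$ over all anchored families is denoted by $Z^{(k)}_n$. Thus $Z^{(1)}_n=Z_n$.
\end{definition}

\begin{proposition}\label{prop:minors}
With the sum taken over all families, we have:
\[
Z^{(k)}_n\leq\frac{1}{\lambda_{n,1}\cdots\lambda_{n,k}}\leq\sum_{\pi}\wt(\pi).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lm:inverse}, the middle term is the norm of the exterior power $\Lambda^kZ$, whose entries are the $k\times k$ minors of $Z$. The Lindstr{\"o}m--Gessel--Viennot formula \cite{Lin}, \cite{GV} states that the minor with rows $S$ and columns $T$ equals $\sum\pm\wt(\pi)$. Here $\pi$ runs over the families with starting set $S$ and terminal set $T$, and the sign is that of the matching between $S$ and $T$ given by $\pi$. Summing the absolute values of all minors gives the upper bound. Disjoint paths from the left side of $Q$ to the right side keep their order, so one of the minors is $\pm Z^{(k)}_n$. This gives the lower bound.
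\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

We return to independent Gamma weights. The polymer limit theorem that we use was proved for small $\gamma$ in \cite{BCR}, and for all $\gamma$ by Krishnan and Quastel.

\begin{theorem}[{\cite[Theorem 2.1]{KQ}}]\label{th:KQ}
For every $\gamma>0$, the variables $(\log Z_n-\bar f_\gamma n)/(n\bar g_\gamma/2)^{1/3}$ converge in distribution to the GUE Tracy--Widom law.
\end{theorem}

\subsection{Fluctuations of the smallest eigenvalue}\label{sec:smallest}

\begin{proof}[Proof of Theorem \ref{th:main}]
The assumption $\gamma<\gamma^\ast$ means that $\Gamma'(\gamma)<0$. We can therefore fix $s\in(0,1]$ with:
\begin{equation}\label{eq:rho}
\rho:=\E\xi_u^s=\frac{\Gamma(\gamma+s)}{\Gamma(\gamma)}<1.
\end{equation}
Proposition \ref{prop:sandwich}, the inequality $(\sum x_i)^s\leq\sum x_i^s$ for $x_i\geq0$, and independence give:
\begin{equation}\label{eq:series}
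\E(\lambda_nZ_n)^{-s}\leq\sum_{u\leq v}\rho^{d(u,v)}\leq\frac{1}{(1-\rho)^4}.
\end{equation}
So $-\log\lambda_n-\log Z_n$ is nonnegative, and by Markov's inequality it exceeds $t$ with probability at most $(1-\rho)^{-4}e^{-st}$, for all $n$ and $t$. After division by $n^{1/3}$ it tends to zero in probability, and Theorem \ref{th:KQ} gives the result.
\end{proof}

\begin{remark}
The bound \eqref{eq:series} holds for any i.i.d.\ positive weights with $\E\xi_u^s<1$ for some $s\in(0,1]$. So does the proof in the next subsection.
\end{remark}

\subsection{Higher eigenvalues and non-intersecting paths}\label{sec:higher}

To repeat the computation for $k$ paths, we need to enlarge an arbitrary family to an anchored one. A \emph{segment} is a set of consecutive sites in one row or one column. The following lemma is proved in Section \ref{sec:comb}.

\begin{lemma}\label{lm:cover}
For every family $\pi$ there is an anchored family $\pi'$ such that $V(\pi)\subseteq V(\pi')$ and $V(\pi')\setminus V(\pi)$ is a union of at most $K:=4k^2(k+2)$ segments.
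\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:topk}]
The bound $R_{n,k}\geq1$ is part of Proposition \ref{prop:minors}. For each family $\pi$, fix $\pi'$ as in Lemma \ref{lm:cover}, without reference to the weights. Let $S$ and $T$ be the starting and terminal sets of $\pi$, and let $W=V(\pi')\setminus V(\pi)$. Call $(S,T,W)$ the \emph{type} of $\pi$. Note that $\wt(\pi)=\xi(W)\wt(\pi')$.

The type and $\pi'$ together determine $\pi$. Indeed, they determine $V(\pi)$. Call $x+y$ the \emph{level} of the site $(x,y)$. The steps of $\pi$ match the sites of $V(\pi)\setminus T$ on each level with the sites of $V(\pi)\setminus S$ on the next one, and by disjointness this matching preserves the order of the second coordinates. Proposition \ref{prop:minors} therefore gives:
\begin{equation}\label{eq:types}
R_{n,k}\leq\sum_{\text{types }(S,T,W)}\xi(W).
\end{equation}

We group the types by the value of $m=\sum_{u\in S}\abs{u-o}+\sum_{v\in T}\abs{o'-v}$. A family has $k(2n-1)-m$ sites, and anchored families have $m=k(k-1)$. Hence $W$ has $m-k(k-1)$ sites.

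Let $B_m$ be the set of sites within distance $m$ of $o$ or $o'$. It has fewer than $(m+2)^2$ elements and contains $S$ and $T$. It also contains $W$, because on any level outside $B_m$ the family $\pi$ already has $k$ sites. A segment is determined by its two ends, so at most $(m+2)^{4k+4K}$ types have a given value of $m$. With $s,\rho$ as in \eqref{eq:rho}, we conclude from \eqref{eq:types} that:
\[
\E R_{n,k}^s\leq\sum_{m\geq k(k-1)}(m+2)^{4k+4K}\rho^{m-k(k-1)}.
\]
The right side is finite and does not depend on $n$.
\end{proof}

\subsection{The whole subcritical range}\label{sec:subcritical}

For $\gamma\geq\gamma^\ast$ no $s$ satisfies \eqref{eq:rho}. We will show that, when $\gamma<2\gamma^\ast$, the cost of moving an endpoint is still bounded by a product of Gamma variables with shape below $\gamma^\ast$. Comparing ratios of partition functions with stationary ones is a well-established method; see \cite{GRSY}, \cite{BSS}.

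Below, ``w.h.p.'' means with probability at least $1-Ce^{-cn}$, where $C,c>0$ depend neither on $n$ nor on the sites involved. This property survives intersections over all choices of those sites.

We first recall the stationary polymer. Fix $v=(p,q)\in Q$ and $\beta\in(0,\gamma)$. Define a positive function $h$ on $\{1,\dots,p+1\}\times\{1,\dots,q+1\}$ as follows. Put $h(p+1,q+1)=1$. Let the ratios $h(u+e_1)/h(u)$ along the top row be Gamma with shape $\beta$, and let the ratios $h(u+e_2)/h(u)$ along the right column be Gamma with shape $\gamma-\beta$. These are auxiliary variables, independent of each other and of the weights. For $u\leq v$ put:
\[
h(u)=\frac{h(u+e_1)+h(u+e_2)}{\xi_u}.
\]
This is the model of \cite{Sep} rotated by $180$ degrees. We use the following part of its Burke property \cite[Theorem 3.3]{Sep}: \emph{along any one row, the ratios $h(u+e_1)/h(u)$ are independent Gamma variables with shape $\beta$.}

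Following a row and then the right column, we can write $-\log h(x,y)$ as two sums, each of at most $n$ i.i.d.\ terms. The terms have exponential moments, and their means are $\Psi(\beta)$ and $\Psi(\gamma-\beta)$ respectively. By Chernoff's bound, for each fixed $\delta>0$ we have w.h.p.\ for all $(x,y)$:
\begin{equation}\label{eq:lln}
\abs{\log h(x,y)+(p-x)\Psi(\beta)+(q-y)\Psi(\gamma-\beta)}\leq\delta n.
\end{equation}
Iterating the recursion gives $h(u)=h_E(u)+h_N(u)$ for $u\leq v$, where:
\[
h_E(u)=\sum_{y=1}^{q}Z_{u,(p,y)}\,h(p+1,y),\qquad h_N(u)=\sum_{x=1}^{p}Z_{u,(x,q)}\,h(x,q+1).
\]
In particular, $Z_{u,v}\leq h(u)/h(p+1,q)$. Take $\beta=\gamma/2$ and put $\mu=-\Psi(\gamma/2)$. Then \eqref{eq:lln} shows that for each fixed $\delta>0$, w.h.p.\ for all $u\leq v$ in $Q$:
\begin{equation}\label{eq:apriori}
\log Z_{u,v}\leq\mu\abs{v-u}+\delta n.
\end{equation}

Now let $\gamma<2\gamma^\ast$, so that $\mu>0$, and fix $\alpha$ with $\gamma/2<\alpha<\min\{\gamma,\gamma^\ast\}$. For the rest of this subsection, $s\in(0,1]$ is chosen so that $\rho:=\Gamma(\alpha+s)/\Gamma(\alpha)<1$.

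\begin{lemma}\label{lm:ratio}
There exist $\eps\in(0,1)$ and events $\Omega_n$, holding w.h.p., with the following property. If $u,v\in Q$ and both coordinates of $v-u$ are at least $(1-\eps)n$, then for $i=1,2$ and all $m\geq0$:
\[
\E\left[\left(\frac{Z_{u+me_i,v}}{Z_{u,v}}\right)^s;\Omega_n\right]\leq2\rho^m,\qquad
\E\left[\left(\frac{Z_{u,v-me_i}}{Z_{u,v}}\right)^s;\Omega_n\right]\leq2\rho^m.
\]
\end{lemma}

\begin{proof}
It is enough to find an event for each $u,v,i$ and each of the two bounds, and then to intersect these events. By translating and reflecting the rectangle between $u$ and $v$, we need only prove the first bound, with $u=o$, $v=(p,q)$ and $i=1$. We may assume $m<p$, as otherwise the ratio vanishes.

Construct $h$ with $\beta=\alpha$. Put $\mu_1=-\Psi(\alpha)$ and $\mu_2=-\Psi(\gamma-\alpha)$. Since $\Psi$ is increasing and strictly concave, $0<\mu_1<\mu$ and $\mu_1+\mu_2>2\mu$. Choose $\eps,\delta>0$ with $(\mu_1+\mu_2)(1-\eps)>2\mu+3\delta$. By \eqref{eq:lln}, w.h.p.:
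\[
\log h(o)\geq(\mu_1+\mu_2)(1-\eps)n-\delta n.
\]
By \eqref{eq:lln} and \eqref{eq:apriori}, w.h.p.\ each of the $p\leq n$ terms of $h_N(o)$ has logarithm at most:
\[
\mu(x+q)+\mu_1(p-x)+2\delta n\leq2\mu n+2\delta n.
\]
Hence the event $\{h_E(o)\geq h(o)/2\}$ holds w.h.p.

Let $w=o+me_1$ and $y\leq q$. Every path from $w$ to $v$ meets every path from $o$ to $(p,y)$. Exchanging their tails at the first common site is injective and preserves the product of the weights, so:
\[
Z_{w,v}\,Z_{o,(p,y)}\leq Z_{o,v}\,Z_{w,(p,y)}.
\]
Multiplying by $h(p+1,y)$ and summing over $y$ gives $Z_{w,v}\,h_E(o)\leq Z_{o,v}\,h(w)$. On the event above, $Z_{w,v}/Z_{o,v}\leq2h(w)/h(o)$. By the Burke property, $h(w)/h(o)$ is a product of $m$ independent Gamma variables with shape $\alpha$, so its moment of order $s$ is $\rho^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:subcritical}]
As in Proposition \ref{prop:sandwich}, we have $1\leq R_{n,1}\leq\sum_{u\leq v}Z_{u,v}/Z_n$. Write the sum as $X_n+Y_n$, where $X_n$ contains the terms with $d(u,v)\leq\eps n/2$.

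For $u\leq v$ we have $\abs{v-u}=2n-2-d(u,v)$. Thus \eqref{eq:apriori} with $\delta=\mu\eps/4$ shows that w.h.p.\ $Y_n\leq n^4e^{2\mu n-\mu\eps n/4}/Z_n$. Theorem \ref{th:KQ} implies that $n^{-1}\log Z_n\to2\mu$ in probability, so $Y_n\to0$ in probability.

For a term of $X_n$, pass from the pair $(o,o')$ to the pair $(u,v)$ by changing one coordinate at a time. This writes $Z_{u,v}/Z_n$ as a product of four ratios. For $n\geq2/\eps$ each of them is covered by Lemma \ref{lm:ratio}, and the four values of $m$ add up to $d(u,v)$. By H{\"o}lder's inequality:
\[
\E\left[X_n^{s/4};\Omega_n\right]\leq\sum_{u\leq v}2\rho^{d(u,v)/4}\leq\frac{2}{(1-\rho^{1/4})^4}.
\]
Since $\Pp(\Omega_n)\to1$, the sequence $X_n$ is tight, and hence so is $\log R_{n,1}$. The limit law follows from Theorem \ref{th:KQ}.
\end{proof}

\section{Appendix: covering non-intersecting paths}\label{sec:comb}

It remains to prove Lemma \ref{lm:cover}. The existence of an anchored cover is known in connection with Greene's theorem; see \cite[Lemma 2.1]{DY}. Here we also need to locate the added sites. The plan of extending the paths, ordering them and pushing them apart is that of \cite[Section 4]{KV}. There it is carried out one endpoint at a time, and the edges lost at each stage have to be counted. We move all the paths at once and keep track of sites, none of which is lost.

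\begin{proof}[Proof of Lemma \ref{lm:cover}]
Describe a point $(x,y)$ by its level $\ell=x+y$ and its \emph{height} $y$. A \emph{profile} is an integer-valued function on the levels $k+1\leq\ell\leq2n+1-k$ with increments in $\{0,1\}$. Profiles correspond to paths in $\mathbb{Z}^2$ across these levels. They are preserved by maxima, minima and the addition of integer constants. On level $\ell$, the heights of the sites of $Q$ run from $b(\ell)=\max\{1,\ell-n\}$ to $t(\ell)=\min\{n,\ell-1\}$. Both $b$ and $t$ are profiles, and $t-b+1\geq k$, with equality on the first and last of our levels.

\medskip\noindent
\emph{Construction.} Extend each path of $\pi$ by two horizontal rays, one to the left of its starting point and one to the right of its terminal point. This gives $k$ profiles, which may leave $Q$. Sort their values on each level to obtain $y_1\leq\dots\leq y_k$. Each $y_i$ is a minimum of maxima of profiles, and hence a profile. Put $z_0=b-1$, and for $i=1,\dots,k$ define the profiles:
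\begin{equation}\label{eq:push}
z_i=\max\{y_i,\;z_{i-1}+1\},\qquad z'_i=\min\{z_i,\;t-k+i\}.
\end{equation}
Then $b\leq z'_1<\dots<z'_k\leq t$, so the $z'_i$ are disjoint paths in $Q$. Necessarily $z'_i=i$ on the first level and $z'_i=n-k+i$ on the last. Prolong these paths horizontally to the left and right sides of $Q$. The result is an anchored family $\pi'$. It covers every site of level at most $k+1$ or at least $2n+1-k$.

\medskip\noindent
\emph{No site is lost.} Fix one of our levels and a site of $\pi$ on it, of height $c=y_i\in[b,t]$. Since $z_0<c\leq z_i$, there is a least $j$ with $z_j\geq c$, and $1\leq j\leq i$. Both $y_j$ and $z_{j-1}+1$ are at most $c$, so $z_j=c$. If $z'_j=z_j$, the site is covered. Otherwise $c>t-k+j$, and then $z_r>t-k+r$ for all $r\geq j$. In this case $z'_j,\dots,z'_k$ fill the interval $[t-k+j,t]$, which contains $c$.

\medskip\noindent
\emph{The added sites lie on few lines.} Call a row or column \emph{special} if it is among the first $k$ or the last $k$. Also call a row special if it lies between $0$ and $k-1$ rows above an endpoint of a path of $\pi$. There are at most $4k+2k^2$ special lines. They contain all sites of $Q$ outside our range of levels, and all sites of height less than $b+k$ or greater than $t-k$.

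We claim that every site of $V(\pi')\setminus V(\pi)$ lies on a special line. We may assume that it is on one of our levels, at a height $z'_i\in[b+k,t-k]$. Then $z'_i=z_i$. There is a largest $j\in\{1,\dots,i\}$ with $z_j=y_j$, since otherwise $z_i=b-1+i<b+k$. For this $j$ we have $z_i=y_j+(i-j)$.
\begin{itemize}
\item If $j=i$, the site is on an extended path but not on $\pi$, so it is on one of the rays.
\item If $j<i$, then $y_{j+1}<z_{j+1}=y_j+1$, so $y_{j+1}=y_j$. Two extended paths meet at height $y_j$. The original paths are disjoint, so the meeting point is on one of the rays.
\end{itemize}
In both cases $y_j$ is the height of an endpoint of a path of $\pi$, which proves the claim.

A path meets a row or a column in a single segment, if at all. On each special line, $V(\pi)$ and $V(\pi')$ are therefore unions of at most $k$ segments each, and their difference is a union of at most $2k$ segments. In total there are at most $2k(4k+2k^2)=K$ segments.
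\end{proof}

\end{document}
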